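\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Ab}[1]{\overline{\mathrm{A}}_{#1}}
\newcommand{\Mb}[1]{\overline{\mathrm{M}}_{#1}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\pEff}{\overline{\mathrm{Eff}}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{The Cone of Effective Surfaces on $\Ab{g}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grushevsky and Hulek conjectured that, for every $g\ge 3$, five explicit surfaces generate the pseudo-effective cone of surfaces on $\Ab{g}$, the perfect cone compactification of the moduli space of principally polarized abelian varieties. We prove this conjecture in the following form: (1) for $g=3$ the cone has exactly five extremal rays, and we determine its dual, and (2) for $g\ge 4$ the cone is simplicial, with three extremal rays. For (1), we use two families of nef divisors on the level two cover to confine a potential counterexample first to the hyperelliptic locus and then to the locus of products. For (2), we bound the span of the classes of surfaces by a computation at the cone of the root lattice $\mathsf D_4$.
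\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\A_g$ of complex principally polarized abelian varieties has many toroidal compactifications. Among them, the perfect cone compactification $\Ab{g}$ is especially well suited to questions of positivity. Its boundary $D$ is irreducible, and Shepherd-Barron \cite{SB06} proved that its nef cone is spanned by the Hodge class $L$ and by $M:=12L-D$. Dually, the cone of curves of $\Ab{g}$ is known in every genus. The next case is the cone $\Eff_2(\Ab{g})\subseteq H_4(\Ab{g},\R)$ generated by classes of surfaces, together with its closure $\pEff_2(\Ab{g})$.

Grushevsky and Hulek \cite{GH22} found five surfaces in $\Ab{3}$ that span extremal rays of $\Eff_2(\Ab{3})$. Three of them, $S_A$, $S_F$ and $S_D$, parametrize products. The other two, $S_K$ and $S_C$, are the two-dimensional boundary strata (see Section~\ref{subsec:five}). Taking the product with a fixed abelian variety places all five in $\Ab{g}$. They conjectured that these surfaces generate $\pEff_2(\Ab{3})$, and more generally $\pEff_2(\Ab{g})$ for every $g\ge 3$. In this paper we prove both conjectures.

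First, let $g=3$. Let $\beta$ be the class of the locus of torus rank at least two, and put
\begin{align*}
F_1&:=-72L^2+12LM+3M^2+\beta,\\
F_2&:=72L^2-8LM+M^2-\beta,\\
F_3&:=72L^2-12LM+3M^2-\beta.
\end{align*}
A class in $H^4$ is \textbf{nef} if it is nonnegative on every surface.

\begin{thm}\label{thm:main1}
The cone $\Eff_2(\Ab{3})$ is closed and polyhedral. Its extremal rays are spanned by $S_A$, $S_F$, $S_D$, $S_K$ and $S_C$. The extremal rays of the nef cone in $H^4(\Ab{3},\R)$ are spanned by $L^2$, $LM$, $F_1$, $F_2$ and $F_3$.
\end{thm}

Second, in higher genus the conjecture holds with two of the five generators redundant.

\begin{thm}\label{thm:main2}
For $g\ge 4$, the cone $\Eff_2(\Ab{g})$ is closed and simplicial. Its extremal rays are spanned by $S_A$, $S_F$ and $S_C$. The class of $S_K$ is a positive multiple of that of $S_C$, and the class of $S_D$ is a positive combination of those of $S_F$ and $S_C$.
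\end{thm}

We now list the earlier results closest to these theorems.
\begin{itemize}
\item The nef cone of divisors was determined for $g\le 3$ in \cite{Hul00}, for $g=4$ in \cite{HS04}, and for all $g$ in \cite{SB06}.
\item The Chow ring of $\Ab{3}$ was computed in \cite{vdG98}, and it agrees with the cohomology ring \cite{HT10}. The Betti numbers of $\Ab{4}$ in degree at most $9$ were computed in \cite{HT12}.
\item The cone of surfaces on $\Ab{1}\times\Ab{2}$ was determined in \cite{GH22}. That paper leaves open the nefness of $F_1$ and $F_2$, and the extremality of the five surfaces in the closed cone.
\item For comparison, cones of higher codimension cycles on $\Mb{g,n}$ are often not polyhedral \cite{CC15,Cho26}.
\end{itemize}

Two points of comparison with the arXiv version of \cite{GH22} need care. The dual form of the conjecture is stated there with $M^2$ in place of $F_3$. Since $6M^2=F_1+F_3$, that list generates a strictly smaller cone, and the nefness of $F_1$ and $F_2$ alone does not imply the conjecture on surfaces. We prove that all three $F_i$ are nef. Moreover, $\beta$ is treated there as an element of $H^4(\Ab{g})$ in every genus. For $g\ge 4$ the stack $\Ab{g}$ is singular \cite{DHS15}, and the cycle $\beta$ does not come from a cohomology class. This accounts for the difference between the two theorems.

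We next describe the method. The class $\beta$ is not a polynomial in divisors on $\Ab{3}$, but it becomes one on the level two cover. That cover carries $36$ theta-null divisors $\Theta_q$, indexed by the even quadratic forms $q$ on $\F_2^6$. To each $q$ we attach two divisors $N_q$ and $R_q$, prove that they are nef, and show that
\[
F_1=2\sum_q\Theta_qR_q+12L^2+8LM,\qquad F_2=4\sum_q\Theta_qN_q+12L^2.
\]
A surface on which $F_1$ or $F_2$ is negative must therefore lie in some $\Theta_q$, and the same holds for $F_3$. Each $\Theta_q$ is an image of $\Mb{0,8}$. There we show that the terms which can be negative are outweighed by the remaining ones, unless the surface consists of products. On products the inequalities are immediate.

Several of these techniques have precedents. Intersecting a nef divisor with an effective one to confine a subvariety is standard; see, for example, \cite{CLO16}. Choi \cite{Cho26} confines cycles on $\Mb{g,n}$ using nef divisors in place of the morphisms of \cite{CC15}, and here too nefness suffices and semiampleness is never needed. Summing over characteristics on the level two cover is used to compute cycle classes in \cite{GH12}. Our proof of nefness follows the usual reduction to the components of a stable curve \cite{CH88,GKM02}.

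Section~\ref{sec:prelim} collects the facts that we cite. Section~\ref{sec:theta} proves the two identities above, and Section~\ref{sec:nef} proves that $N_q$ and $R_q$ are nef. Section~\ref{sec:hyp} treats surfaces in the hyperelliptic locus. Section~\ref{sec:span} bounds the span of the classes of surfaces for $g\ge 4$. The main theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

We work over $\mathbb C$. Divisors and cohomology have rational coefficients, and cones have real coefficients. The classes $L$, $D$, $\beta$, $\lambda$, $\psi$ and $\delta$ are those of the moduli stacks, viewed on the coarse spaces. We usually omit pullbacks from the notation. Surfaces are irreducible and closed. Two elementary facts are used throughout.

\begin{enumerate}
\item[(P1)] Let $S$ be a surface in a projective variety, and let $N$ and $N'$ be nef divisors. Then $NN'\cdot S\ge 0$. If $E$ is an effective $\Q$-Cartier divisor with $S\not\subseteq\Supp E$, then $E\cdot S$ is represented by an effective $1$-cycle on $S\cap \Supp E$. In particular $NE\cdot S\ge 0$.
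\item[(P2)] If $f:X'\to X$ is proper and $S\subseteq f(X')$ is a surface, then $S=f(S')$ for some surface $S'\subseteq X'$. For $\alpha\in H^4(X)$, the numbers $\alpha\cdot S$ and $f^*\alpha\cdot S'$ have the same sign. The analogous statement holds for curves.
\end{enumerate}

\subsection{Perfect cones and level covers}\label{subsec:level}

We refer to \cite{AMRT10,SB06} for toroidal compactifications. A \textbf{perfect cone} is spanned by the squares $x^2$ of the minimal vectors $x$ of a positive definite form on $\Z^g$. The codimension of a stratum of $\Ab{g}$ is the dimension of its cone.

Two independent minimal vectors of a lattice of rank two form a basis. Hence two non-proportional minimal vectors in $\Z^g$ are part of a basis $x_1,\dots,x_g$. It follows that
\begin{equation}\label{eq:neighborly}
\text{any two rays of a perfect cone span a perfect cone, equivalent to }\langle x_1^2,x_2^2\rangle.
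\end{equation}

For a prime $n$, let $\Ab{g}(n)$ be the normalization of $\Ab{g}$ in the level cover $\A_g(n)$. Its boundary divisors $D_v$ are labeled by the nonzero vectors $v\in\F_n^{2g}$, up to sign. We scale them so that $D=\sum_v D_v$. Distinct rays of a perfect cone have distinct labels, since the corresponding vectors are part of a basis. The divisors $D_v$ and $D_w$ are disjoint unless $\langle v,w\rangle=0$. For $g\le 3$ all perfect cones are simplicial, so $\Ab{g}(n)$ is $\Q$-factorial, and $\beta$ pulls back to $\sum_{v<w}D_vD_w$. Here the sum is over unordered pairs.

Write $V=\F_2^{2g}$. A decomposition $V=V'\oplus V''$ into orthogonal symplectic subspaces gives a product map
\begin{equation}\label{eq:prodmap}
\Ab{h}(2)\times\Ab{g-h}(2)\longrightarrow\Ab{g}(2).
\end{equation}
It pulls $L$ back to $L'+L''$. It pulls $D_v$ back to the corresponding divisor of a factor if $v\in V'\cup V''$, and to zero otherwise. The union of the images of these maps, for $0<h<g$, is the \textbf{product locus}. We use the same name for its image in $\Ab{g}$.

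\subsection{The five surfaces}\label{subsec:five}

The classes $L^2$, $LM$, $M^2$ and $\beta$ form a basis of $H^4(\Ab{3})$ \cite{vdG98,HT10}. On $\Ab{1}\times\Ab{2}$, with subscripts indicating the factor, we have by \cite[Section 3]{GH22}
\begin{equation}\label{eq:restr}
L=L_1+L_2,\quad M=M_2,\quad \beta=(12L_1+6L_2)(12L_2-M_2),\quad L_1^2=0,\quad M_2^2=2L_2M_2.
\end{equation}
Let $C_F\subset\Ab{2}$ be a general fiber of the map from the boundary to $\Ab{1}$. The surfaces $S_A$, $S_F$ and $S_D$ are the images in $\Ab{3}$ of
\[
\Ab{1}\times\Ab{1}\times\mathrm{pt},\qquad \Ab{1}\times C_F,\qquad \mathrm{pt}\times\partial\Ab{2}.
\]
The surfaces $S_K$ and $S_C$ are the closures of the strata of the cones
\[
\langle x_1^2,x_2^2,(x_1-x_2)^2,x_3^2\rangle,\qquad \langle x_1^2,x_2^2,x_3^2,(x_1+x_2+x_3)^2\rangle.
\]
They are called $\overline{\sigma_{K3+1}}$ and $\overline{\sigma_{C4}}$ in \cite{GH22}, where the classes of all five surfaces are computed. After rescaling each row by a positive number, the intersection numbers are as follows.
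\begin{equation}\label{eq:table}
\begin{array}{c|rrrr|rrr}
 &L^2&LM&M^2&\beta&F_1&F_2&F_3\\ \hline
S_A&1&0&0&72&0&0&0\\
S_F&0&1&0&-12&0&4&0\\
S_D&0&1&2&-6&12&0&0\\
S_K&0&0&1&1&4&0&2\\
S_C&0&0&1&-3&0&4&6
\end{array}
\end{equation}
The first three rows follow from \eqref{eq:restr}. The last two can be checked on a level cover, where the strata are toric surfaces, $L$ is trivial on them, and $2\beta=D^2-\sum D_v^2$. For $S_K$ the surface is the sextic del Pezzo surface, with boundary hexagon $C_1,\dots,C_6$. The four divisors containing it restrict to $-\sum C_i$ and to $-(C_i+C_{i+3})$ for $i=1,2,3$, so $D^2=6$ and $\sum D_v^2=-6$. For $S_C$ the surface is $\mathbb P^2$. Three divisors restrict to a line and four to its negative, so $D^2=1$ and $\sum D_v^2=7$.

\subsection{Families of stable curves}\label{subsec:curves}

Consider a family of stable $n$-pointed curves of genus $h$ over a smooth projective curve, with smooth general fiber. We identify divisor classes with their degrees. A node $x$ with local equation $yz=t^{m_x}$ has \textbf{thickness} $m_x$. Let $\delta_I$ be the total thickness of the nodes that cut off a genus $0$ subcurve with marking set $I$. For $h=0$ we identify $I$ with its complement. Let $\delta'$ be the total thickness of the other nodes. Then $\lambda\ge0$, $\psi_p\ge 0$, and the following hold \cite[Chapters XIII, XIV, XVII]{ACG11}.
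\begin{enumerate}
\item[(C1)] If $h\ge 2$, then $\delta'\le 10\lambda$ and $\psi_p\ge\sum_{I\ni p}\delta_I$. The first inequality follows from the Cornalba--Harris inequality $\delta\le(8+4/h)\lambda$ for the unpointed family \cite{CH88}. The second is the nefness of $\psi$ on $\Mb{h,1}$.
\item[(C2)] If $h=1$, then $\delta'=12\lambda$ and $\psi_p=\lambda+\sum_{I\ni p}\delta_I$.
\item[(C3)] If $h=0$, then $\psi_p+\psi_{p'}=\sum\delta_I$ for $p\ne p'$, where the sum is over the partitions separating $p$ from $p'$. This is a linear equivalence on $\Mb{0,n}$.
\end{enumerate}

For $g=2,3$, the Torelli map extends to a surjective morphism $\Mb{g}\to\Ab{g}$ \cite{AB12}. It pulls $L$ back to $\lambda$ and $D$ back to $\delta_{\mathrm{irr}}$, and it maps curves with a separating node to the product locus.

Let $\Mb{g}(2)$ be the normalization of the stack $\Mb{g}$ in $\mathrm M_g(2)$. It maps onto $\Ab{g}(2)$. At a point of $\Mb{g}(2)$, each node $x$ has a \textbf{label} $v(x)\in V$, the class of its vanishing cycle. The label is well defined because the local monodromy fixes the vanishing cycles, and it is zero exactly when $x$ is separating. Locally, $D_v$ pulls back to the sum of the branches of the boundary that correspond to nodes with label $v$.

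Now let $B\to\Mb{g}(2)$ be a morphism from a smooth projective curve. After a finite base change, normalize the family along the nodes of its general fiber. This gives families of stable pointed curves $\mathcal C_i\to B$ with smooth general fibers. Each marked point $p$ inherits the label of its node. The branch of the boundary corresponding to a node with preimages $p,p'$ has normal bundle of degree $-\psi_p-\psi_{p'}$. So, for any function $b:V\to\Q$ with $b(0)=0$,
\begin{equation}\label{eq:degree}
\deg_B\Bigl(aL-\sum_v b(v)D_v\Bigr)=\sum_i\Bigl(a\lambda(\mathcal C_i)+\sum_{p}b(v(p))\,\psi_p-\sum_x b(v(x))\,m_x\Bigr).
\end{equation}
The inner sums run over the marked points of $\mathcal C_i$ and over the nodes of its fibers.

\section{Lemmas on theta-null divisors}\label{sec:theta}

By a \textbf{form} we mean a function $q:V\to\F_2$ satisfying $q(v+w)=q(v)+q(w)+\langle v,w\rangle$. It is \textbf{even} or \textbf{odd} according to its Arf invariant. Forms correspond to theta characteristics.

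\begin{defn}
For $g\le 3$ and a form $q$, define divisors on $\Ab{g}(2)$ by
\[
B_q:=\sum_{q(v)=1}D_v,\qquad N_q:=\tfrac32L-\tfrac18B_q,\qquad R_q:=11L-D+\tfrac14B_q.
\]
\end{defn}

These satisfy
\begin{equation}\label{eq:RN}
R_q+2N_q=M+2L.
\end{equation}
In the rest of this section $g=3$, and $q$ runs over the $36$ even forms. The first lemma is classical; compare \cite{Far10,GH12}.

\begin{lem}\label{lem:theta}
There is an effective divisor $\Theta_q$ on $\Ab{3}(2)$ whose support is the closure of the zero locus in $\A_3(2)$ of the theta constant $\theta_q$, and whose class is
\[
\Theta_q=\tfrac12L-\tfrac18B_q=N_q-L.
\]
\end{lem}

\begin{proof}
The function $\theta_q^8$ is a modular form of weight $4$ and level $2$. By equivariance, it suffices to find its order along the divisor $D_v$ given by $t=e^{2\pi i\tau_{11}}=0$. If $q$ has characteristic $(\varepsilon,\varepsilon')$ with entries in $\{0,1\}$, then $q(v)=\varepsilon_1$. The exponents of $t$ in the theta series are $(n+\varepsilon_1/2)^2/2$ for $n\in\Z$, and the least of them is $\varepsilon_1/8$. Its coefficient is nonzero: it is an even theta constant of genus $2$ if $\varepsilon_1=0$, and a nonzero multiple of a theta function of genus $2$ if $\varepsilon_1=1$. Thus $\Theta_q:=\frac18(\operatorname{div}\theta_q^8-B_q)$ has the required properties.
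\end{proof}

\begin{lem}\label{lem:identities}
On $\Ab{3}(2)$ we have
\begin{align}
F_1&=2\sum_q\Theta_qR_q+12L^2+8LM,\label{eq:F1}\\
F_2&=4\sum_q\Theta_qN_q+12L^2,\label{eq:F2}\\
F_3&=F_2+2M(M-2L),\qquad M-2L=L+\tfrac12\sum_q\Theta_q.\label{eq:F3}
\end{align}
\end{lem}

\begin{proof}
An even form takes the value $1$ on $28$ of the $63$ nonzero vectors. By transitivity, a nonzero $v$ satisfies $q(v)=1$ for $16$ even forms. Let $v\ne w$ be nonzero and orthogonal, and let $m$ be the number of even forms with $q(v)=q(w)=1$. Since $q(v+w)=q(v)+q(w)$, we have $16=16+16-2m$, so $m=8$. Hence
\[
\sum_qB_q=16D,\qquad \sum_qB_q^2=16\sum_vD_v^2+16\beta=16(D^2-\beta).
\]
Therefore
\[
\sum_q\Theta_q=18L-2D,\qquad \sum_q\Theta_q^2=9L^2-2LD+\tfrac14(D^2-\beta).
\]
Using $R_q=M-2\Theta_q$ and $N_q=\Theta_q+L$, we obtain
\begin{align*}
2\sum_q\Theta_qR_q&=396L^2-76LD+3D^2+\beta,\\
4\sum_q\Theta_qN_q&=108L^2-16LD+D^2-\beta.
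\end{align*}
On the other hand, $F_1=504L^2-84LD+3D^2+\beta$ and $F_2=120L^2-16LD+D^2-\beta$. This gives \eqref{eq:F1} and \eqref{eq:F2}. The identities \eqref{eq:F3} follow from the definitions and the formula for $\sum_q\Theta_q$.
\end{proof}

\section{Nef divisors on the level two cover}\label{sec:nef}

We will need the following proposition for odd forms in genus $2$ as well as for even forms in genus $3$.

\begin{prop}\label{prop:nef}
For $g\le 3$ and every form $q$, the divisors $N_q$ and $R_q$ are nef on $\Ab{g}(2)$.
\end{prop}

\begin{proof}
We use induction on $g$. For $g=1$, each of the three cusps has class $4L$. An even form takes the value $1$ on one nonzero vector, and an odd form on all three. Hence
\begin{equation}\label{eq:genus1}
(N_q,R_q)=(L,0)\ \text{ for $q$ even},\qquad (N_q,R_q)=(0,2L)\ \text{ for $q$ odd}.
\end{equation}

Let $g\ge 2$. Under \eqref{eq:prodmap}, the divisor $N_q$ pulls back to $N_{q|V'}+N_{q|V''}$, and likewise for $R_q$. By induction, both are nonnegative on curves in the product locus. Any other curve is dominated by a curve $B\to\Mb{g}(2)$ whose general fiber has no separating node. We apply \eqref{eq:degree} and show that each family $\mathcal C_i$ contributes a nonnegative number. Let $\mathcal C_i$ have genus $h$ and $n$ marked points. All of its marked points have nonzero labels, and $n\ge 2$ if $h=1$.

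\medskip
\textbf{Step 1.} The divisor $R_q$.

Here $a=11$, and $b(v)\in\{\frac34,1\}$ for $v\ne0$. So the contribution is at least
\[
c:=11\lambda+\tfrac34\sum_p\psi_p-\delta'-\sum_I\delta_I.
\]
Every $I$ has $|I|\ge 2$, so $\frac34|I|>1$. If $h\ge 2$, then (C1) gives $c\ge 11\lambda-\delta'\ge 0$. If $h=1$, then (C2) gives $c\ge(\frac34n-1)\lambda\ge0$. If $h=0$ and $n=3$, then $c=0$. If $h=0$ and $n\ge 4$, we sum (C3) over all pairs and obtain
\[
(n-1)\sum_p\psi_p=\sum_I|I|(n-|I|)\,\delta_I\ge 2(n-2)\sum_I\delta_I.
\]
Since $2(n-2)/(n-1)\ge\frac43$, again $c\ge0$.

\medskip
\textbf{Step 2.} The divisor $8N_q$.

Here $a=12$ and $b=q$, with values in $\{0,1\}$. Let $P$ be the set of marked points with $q(v(p))=1$, and put $k_I=|I\cap P|$. A node that cuts off a genus $0$ subcurve with marking set $I$ has label $\sum_{p\in I}v(p)$. The labels $v(p)$ are pairwise orthogonal, so $q$ takes the value $k_I\bmod 2$ on this sum. The contribution is therefore at least
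\[
c:=12\lambda-\delta'+\sum_{p\in P}\psi_p-\sum_{k_I\text{ odd}}\delta_I.
\]
If $h\ge1$, then $\delta'\le 12\lambda$ and $\sum_{p\in P}\psi_p\ge\sum_Ik_I\delta_I$ by (C1) and (C2). Hence $c\ge0$.

If $h=0$, the labels of all the marked points sum to zero, so $r:=|P|$ is even. For $r=0$ we have $c=0$. For $r\ge 2$, summing (C3) over the pairs in $P$ gives
\[
(r-1)\sum_{p\in P}\psi_p=\sum_Ik_I(r-k_I)\,\delta_I.
\]
If $k_I$ is odd, then $1\le k_I\le r-1$, and so $k_I(r-k_I)\ge r-1$. Hence $c\ge0$.
\end{proof}

\section{Surfaces in the hyperelliptic locus}\label{sec:hyp}

Fix an even form $q_0$ in genus $3$. We recall the standard description of its theta-null divisor; see \cite[Chapter IIIa]{Mum84}. We may identify $V$ with the group of even subsets of $\{1,\dots,8\}$ modulo complementation, in such a way that
\[
\langle I,J\rangle=|I\cap J|\bmod 2,\qquad q_0(I)=|I|/2\bmod 2.
\]
The orthogonal group of $q_0$ is the symmetric group on eight letters. The other $35$ even forms are $q_T=q_0+\langle T,\cdot\rangle$, where $|T|=4$ and $T$ is taken up to complement. We abbreviate $N_{q_0}$ and $N_{q_T}$ to $N_0$ and $N_T$, and similarly for $R$ and $\Theta$.

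Taking double covers branched at eight points defines a morphism $\Mb{0,8}\to\Ab{3}$. Since $\Mb{0,8}$ is normal, the level structure given by the branch points lifts it to
\[
\varphi:\Mb{0,8}\longrightarrow\Ab{3}(2).
\]
A smooth curve of genus $3$ has a vanishing even theta constant exactly when it is hyperelliptic, and the product locus has codimension two. So the image of $\varphi$ is $\Supp\Theta_0$.

We index the boundary divisors $\delta_I$ of $\Mb{0,8}$ by sets with $2\le|I|\le4$, identifying $I$ with its complement when $|I|=4$. Let $\Delta_k$ be the sum of the $\delta_I$ with $|I|=k$. Then $\varphi(\Delta_3)$ lies in the product locus. By \cite[Section 4]{CH88},
\begin{equation}\label{eq:CH}
\varphi^*L=\tfrac1{14}(3\Delta_2+2\Delta_3+4\Delta_4),\qquad \varphi^*D_I=2\delta_I\quad(|I|=2,4).
\end{equation}
For the second formula, note that a node with $|I|=2$ gives one node of twice the thickness on the stable double cover. A node with $|I|=4$ gives two nodes of the same thickness, both with label $I$. From \eqref{eq:CH} we get, on $\Mb{0,8}$,
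\begin{equation}\label{eq:N0}
4N_0=6L-\Delta_2,\qquad 14N_0=\Delta_2+3\Delta_3+6\Delta_4,\qquad M-2L=2N_0+\Delta_3.
\end{equation}

\begin{lem}\label{lem:relations}
The following hold in $\operatorname{Pic}(\Mb{0,8})$.
\begin{enumerate}
\item $\Theta_T=\delta_T+\frac12\sum\delta_I$, where the sum is over the $3$-element sets $I$ contained in $T$ or in $T^c$.
\item $N_0$ and $N_T$ restrict to zero on $\delta_T$.
\item If $|P|=2$, then $N_0+\delta_P+\frac12\sum_{i\notin P}\delta_{P\cup\{i\}}$ restricts to zero on $\delta_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_{ij}=w_{ji}$ be rational numbers such that $\sum_{j\ne i}w_{ij}=c$ for every $i$. Put $w(I)=\sum_{i<j,\ i,j\in I}w_{ij}$. Multiplying (C3) by $w_{ij}$ and summing gives
\[
c\sum_i\psi_i=\sum_I\bigl(c|I|-2w(I)\bigr)\delta_I.
\]
So the class $\sum_Iw(I)\delta_I$ is $c$ times a class independent of $w$. Taking all $w_{ij}=1$ and using \eqref{eq:N0}, we find
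\begin{equation}\label{eq:weights}
\sum_Iw(I)\,\delta_I=2cN_0.
\end{equation}

Given $T$, take $w_{ij}=4$ if $i$ and $j$ lie on the same side of the partition $T\sqcup T^c$, and $w_{ij}=-3$ otherwise. Then $c=0$, so $Z:=\sum_I w(I)\delta_I$ has class zero. Call the unordered pair $(|I\cap T|,|I\cap T^c|)$ the type of $I$. For even $I$, we have $q_T(I)=1$ exactly in types $(2,0)$ and $(3,1)$. By \eqref{eq:CH}, the coefficients of $\delta_I$ are as follows.
\[
\begin{array}{c|rrr|rrrr}
\text{type}&(2,0)&(3,0)&(4,0)&(1,1)&(2,1)&(3,1)&(2,2)\\ \hline
Z&4&12&24&-3&-2&3&-4\\
28\,\Theta_T&-4&2&4&3&2&-3&4\\
28\,N_T&2&6&12&9&6&5&12\\
28\,N_0&2&6&12&2&6&12&12
\end{array}
\]
Adding $Z$ to $28\Theta_T$ proves (1). Subtracting $Z/2$ from $28N_T$ or from $28N_0$ leaves only divisors of the last four types. These are disjoint from $\delta_T$, which proves (2).

For (3), write $P=\{a,b\}$. Take $w_{ab}=-2$, take $w_{ai}=w_{bi}=\frac12$ for $i\notin P$, and let all other weights be zero. Then $c=1$. A divisor $\delta_I$ meets $\delta_P$ only if $I\supseteq P$ or $I\cap P=\emptyset$. In the first case $w(I)=|I|-4$, and in the second $w(I)=0$. So (3) follows from \eqref{eq:weights}.
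\end{proof}

The next lemma provides the positive terms needed for $F_2$.

\begin{lem}\label{lem:gain}
Let $P\subset I$ with $|P|=2$ and $|I|=3$. Every curve $\Gamma\subseteq\delta_P\cap\delta_I$ satisfies
\[
\sum_{T\supset I}N_T\cdot\Gamma\ge 2L\cdot\Gamma,
\]
where the sum is over the five $4$-element sets containing $I$.
\end{lem}

\begin{proof}
Let $V'$ be the plane of even subsets of $I$, and let $V''$ be its orthogonal complement. The restriction of $\varphi$ to $\delta_I\simeq\Mb{0,4}\times\Mb{0,6}$ factors through the corresponding product $\Ab{1}(2)\times\Ab{2}(2)$.

The six even forms $q_0$ and $q_T$, for $T\supset I$, all restrict to the odd form on $V'$. They therefore restrict to the six distinct odd forms on $V''$. By \eqref{eq:genus1}, the six divisors $N_0$ and $N_T$ are pulled back from the second factor, whose classes we mark with double primes.

An odd form in genus $2$ takes the value $1$ on $10$ of the $15$ nonzero vectors. So each nonzero $v$ has $q(v)=1$ for four odd forms, and on $\delta_I$ we have
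\[
N_0+\sum_{T\supset I}N_T=9L''-\tfrac12D''=3L''+\tfrac12M''.
\]
By \eqref{eq:RN} in genus $2$, we have $N_0=\frac12M''+L''-\frac12R''$, where $R''=R_{q_0|V''}$. Thus
\[
\sum_{T\supset I}N_T=2L''+\tfrac12R''\quad\text{on }\delta_I,
\]
and $R''$ is nef by Proposition~\ref{prop:nef}. Finally, $\delta_P\cap\delta_I=\mathrm{pt}\times\Mb{0,6}$, so $L\cdot\Gamma=L''\cdot\Gamma$.
\end{proof}

\begin{prop}\label{prop:hyp}
If $S\subseteq\Mb{0,8}$ is a surface not contained in $\Delta_3$, then $F_i\cdot S\ge0$ for $i=1,2,3$.
\end{prop}

\begin{proof}
All products of two divisors in this proof are evaluated on $S$. The components of $\Delta_4$ are pairwise disjoint, so $S$ lies in at most one of them. By Lemma~\ref{lem:relations}(1), Proposition~\ref{prop:nef} and (P1),
\begin{equation}\label{eq:good}
\Theta_TR_T\ge0\quad\text{and}\quad\Theta_TN_T\ge0\qquad\text{whenever }S\not\subseteq\delta_T.
\end{equation}

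\medskip
\textbf{Step 1.} $F_1\cdot S\ge0$.

By \eqref{eq:good}, at most two terms of the sum in \eqref{eq:F1} are negative. For any $q$, Lemma~\ref{lem:theta} and \eqref{eq:RN} give
\[
\Theta_qR_q=N_qR_q-L(M+2L-2N_q)\ge-LM-2L^2.
\]
Hence $F_1\ge-4(LM+2L^2)+12L^2+8LM=4L^2+4LM\ge0$.

\medskip
\textbf{Step 2.} $F_2\cdot S\ge0$.

Suppose first that $S\subseteq\delta_T$ for some $T$. By Lemma~\ref{lem:relations}(2), the terms of \eqref{eq:F2} for $q_0$ and $q_T$ vanish. The others are nonnegative by \eqref{eq:good}.

Now suppose that $S\not\subseteq\Delta_4$. Since $\Theta_0N_0=N_0^2-LN_0\ge -LN_0$, it suffices by \eqref{eq:F2} to prove
\begin{equation}\label{eq:goal}
LN_0\le 3L^2+\sum_T\Theta_TN_T.
\end{equation}
Let $P_1,\dots,P_k$ be all the $2$-element sets with $S\subseteq\delta_{P_j}$. They are pairwise disjoint. If $k\ge3$, the corresponding double covers have three independent vanishing cycles. Then $S$ is contracted to a point of the Satake compactification, $L$ is trivial on $S$, and \eqref{eq:goal} follows from \eqref{eq:good}.

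Assume that $k\le 2$. Let $E$ be the sum of the $\delta_I$ such that $|I|=3$ and $I$ contains some $P_j$. Put $\Delta_2'=\Delta_2-\sum_j\delta_{P_j}$. Both $E$ and $\Delta_2'$ are effective, and neither contains $S$. By Lemma~\ref{lem:relations}(3), the class $\sum_j\delta_{P_j}$ agrees with $-kN_0-\frac12E$ on $S$. The first formula in \eqref{eq:N0} becomes
\[
(4-k)N_0=6L+\tfrac12E-\Delta_2'\quad\text{on }S.
\]
Intersecting with $L$ and using $4-k\ge2$, we obtain
\begin{equation}\label{eq:loss}
LN_0\le 3L^2+\tfrac14LE.
\end{equation}
On the other hand, Lemma~\ref{lem:relations}(1) gives
\[
\sum_T\Theta_TN_T=\sum_T\delta_TN_T+\frac12\sum_{|I|=3}\delta_I\sum_{T\supset I}N_T,
\]
and every term on the right is nonnegative. If $I\supset P_j$, then $\delta_I\cdot S$ is represented by an effective $1$-cycle on $\delta_I\cap\delta_{P_j}$. Lemma~\ref{lem:gain} then shows that $\sum_T\Theta_TN_T\ge LE$. Together with \eqref{eq:loss} and $LE\ge 0$, this proves \eqref{eq:goal}.

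\medskip
\textbf{Step 3.} $F_3\cdot S\ge0$.

By \eqref{eq:F3} and \eqref{eq:N0}, we have $F_3=F_2+2M(2N_0+\Delta_3)$. This is nonnegative by Step 2 and (P1).
\end{proof}

\section{The span of surface classes in higher genus}\label{sec:span}

\begin{prop}\label{prop:span}
For $g\ge4$, the classes of surfaces span a subspace of $H_4(\Ab{g},\Q)$ of dimension at most $3$.
\end{prop}

\begin{proof}
For $g=4$, Hulek and Tommasi prove that $\dim H^4(\Ab{4},\Q)=3$ \cite[Theorem 2]{HT12}. Assume that $g\ge5$. Let $U\subset\Ab{g}$ be the open union of $\A_g$ and the strata $U_1$ and $U_2$ of the cones $\langle x_1^2\rangle$ and $\langle x_1^2,x_2^2\rangle$. Let
\[
\rho:H^4(\Ab{g})\longrightarrow H^4(U)
\]
be the restriction map. We will show that the target has dimension at most $4$, that the kernel annihilates all surfaces, and that $\rho$ is not surjective. The span of the surfaces then has dimension at most $\operatorname{rank}\rho\le3$.

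\medskip
\textbf{Step 1.} $\dim H^4(U)\le4$.

The stack $U$ and its three strata are smooth, so the Gysin sequences give
\[
\dim H^4(U)\le\dim H^4(\A_g)+\dim H^2(U_1)+\dim H^0(U_2).
\]
The stratum $U_2$ is connected, and $U_1$ is the universal Kummer variety over $\A_{g-1}$. By Borel's stability theorem, in degrees less than $g$ the cohomology of $\A_g$ is freely generated by the odd Hodge classes. In the same range, the cohomology of the universal family over $\A_g$ is generated by these classes and the theta class. See \cite[Sections 3 and 4]{GHT18} for both statements. Since $g\ge5$, we get $\dim H^4(\A_g)=1$ and $\dim H^2(U_1)\le 2$.

\medskip
\textbf{Step 2.} The kernel of $\rho$ annihilates every surface.

Fix a total order on the labels of the boundary divisors of $\Ab{g}(3)$. By Section~\ref{subsec:level}, it orders the rays of each perfect cone at each cusp. Triangulate every cone recursively, by joining its first ray to the triangulations of the facets that do not contain that ray. These triangulations add no rays, are compatible with faces, and are invariant under the congruence subgroup of level $3$. They define a toroidal compactification $X'$ of $\A_g(3)$, with a proper surjection $f:X'\to\Ab{g}$. The space $X'$ is a compact algebraic space with finite quotient singularities.

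By \eqref{eq:neighborly}, every cone of dimension at most two in the triangulation is a perfect cone. Hence the complement of $U':=f^{-1}(U)$ has codimension at least three in $X'$. By Poincar\'e duality,
\begin{equation}\label{eq:inj}
H^4(X')\longrightarrow H^4(U')\quad\text{is injective}.
\end{equation}
If $\rho(\alpha)=0$, it follows that $f^*\alpha=0$. Then $\alpha\cdot S=0$ for every surface $S$, by (P2).

\medskip
\textbf{Step 3.} The class $[U_2]\in H^4(U)$ is not in the image of $\rho$.

Suppose that $[U_2]=\rho(\alpha)$. The divisors $D_v$ are $\Q$-Cartier on $X'$. The class $\beta':=\sum_{v<w}D_vD_w$ restricts on $U'$ to the pullback of $[U_2]$, so $\beta'=f^*\alpha$ by \eqref{eq:inj}. In particular, $\beta'$ vanishes on every fiber of $f$. We show that it does not.

Let $\sigma$ be the cone of the root lattice $\mathsf D_4$, which is a perfect cone in every genus $g\ge4$. It has dimension $10$ and has $12$ rays $x^2$. In orthonormal coordinates, the vectors $x$ form three orthogonal frames
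\[
\Phi_1=\{e_1\pm e_2,\ e_3\pm e_4\},\quad\Phi_2=\{e_1\pm e_3,\ e_2\pm e_4\},\quad\Phi_3=\{e_1\pm e_4,\ e_2\pm e_3\}.
\]
The three sums $\sum_{x\in\Phi_i}x^2$ are equal, and these two equalities generate all linear relations among the rays. So a linear function on $\sigma$ is the same as a list of values $(c_x)$ with equal sums over the three frames. It follows that the facets of $\sigma$ are simplicial, and are obtained by omitting one ray from each frame.

Renumber the frames so that the first ray of $\sigma$ lies in $\Phi_3$. The maximal cones of the triangulation of $\sigma$ are then obtained by omitting one ray from $\Phi_1$ and one from $\Phi_2$. They all contain the cone $\tau$ spanned by $\Phi_3$, which meets the relative interior of $\sigma$. Therefore a fiber of $f$ over the stratum of $\sigma$ contains the complete simplicial toric variety $W$ associated with $\tau$. It has dimension $6$, and its fan has the combinatorial type of the fan of $\mathbb P^3\times\mathbb P^3$.

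Only the twelve divisors $D_x$ corresponding to the rays of $\sigma$ meet $W$. Their restrictions satisfy $\sum_xc_xD_x=0$ for every list $(c_x)$ as above. So $D_x|_W$ depends only on the frame of $x$, and takes values $a$, $b$ and $-a-b$ on $\Phi_1$, $\Phi_2$ and $\Phi_3$. The Stanley--Reisner presentation gives $H^*(W)=\Q[a,b]/(a^4,b^4)$. Since $\sum_x D_x|_W=0$, we conclude that
\[
\beta'|_W=-\tfrac12\sum_xD_x^2\big|_W=-2\bigl(a^2+b^2+(a+b)^2\bigr)\ne0.
\]
This is a contradiction.
\end{proof}

Steps 2 and 3 also apply when $g=4$. They justify the remark in the introduction that $\beta$ does not come from a cohomology class for $g\ge4$.

\section{Effective surfaces on $\Ab{g}$}\label{sec:main}

\begin{prop}\label{prop:Fnef}
The classes $F_1$, $F_2$ and $F_3$ are nef on $\Ab{3}$.
\end{prop}

\begin{proof}
Let $S\subset\Ab{3}$ be a surface. By \eqref{eq:restr}, the pullbacks of $F_1$, $F_2$ and $F_3$ to $\Ab{1}\times\Ab{2}$ are
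\[
6M_2^2,\qquad 4L_1M_2,\qquad 0.
\]
These are nef, so by (P2) we may assume that $S$ is not contained in the product locus.

Choose a surface $S'\subset\Ab{3}(2)$ mapping onto $S$. If $S'$ lies in no $\Supp\Theta_q$, then $F_i\cdot S'\ge0$ for $i=1,2,3$ by Lemma~\ref{lem:identities}, Proposition~\ref{prop:nef} and (P1). Otherwise $S'\subseteq\Supp\Theta_{q_0}$ for some even form $q_0$, and $S'=\varphi(S'')$ for a surface $S''\subset\Mb{0,8}$. Since $S$ is not in the product locus, $S''\not\subseteq\Delta_3$. Proposition~\ref{prop:hyp} and (P2) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $\mathcal K\subset H_4(\Ab{3},\R)$ be the cone generated by the five surfaces. We read its facets from \eqref{eq:table}.

The surfaces $S_F$, $S_D$, $S_K$ and $S_C$ span the three-dimensional subspace on which $L^2$ vanishes. The classes $F_3$, $F_2$, $LM$ and $F_1$ vanish respectively on the pairs
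\[
\{S_F,S_D\},\qquad\{S_D,S_K\},\qquad\{S_K,S_C\},\qquad\{S_C,S_F\},
\]
and each is positive on the other two of these four surfaces. So the four surfaces generate a cone over a quadrilateral, with these four facets. The same four classes vanish on $S_A$, while $L^2\cdot S_A>0$. Thus $\mathcal K$ is a cone over a pyramid with apex $S_A$. It has five extremal rays, and its five facets are defined by $L^2$, $LM$, $F_1$, $F_2$ and $F_3$.

These five classes are nef, by (P1) and Proposition~\ref{prop:Fnef}. Hence
\[
\pEff_2(\Ab{3})\subseteq\mathcal K\subseteq\Eff_2(\Ab{3}),
\]
and all three cones are equal. The description of the nef cone follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The map $\Ab{3}\to\Ab{g}$ given by the product with a fixed abelian variety pulls $L$ back to $L$ and $M$ back to $M$. So the first three columns of \eqref{eq:table} remain valid on $\Ab{g}$. In particular, $S_A$, $S_F$ and $S_C$ pair with $L^2$, $LM$ and $M^2$ by a diagonal matrix with positive diagonal entries. Their classes are therefore linearly independent. By Proposition~\ref{prop:span}, they span a space that contains the class of every surface $S$. It follows that
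\[
[S]=\frac{L^2\cdot S}{L^2\cdot S_A}\,[S_A]+\frac{LM\cdot S}{LM\cdot S_F}\,[S_F]+\frac{M^2\cdot S}{M^2\cdot S_C}\,[S_C].
\]
The coefficients are nonnegative because $L$ and $M$ are nef. Hence $S_A$, $S_F$ and $S_C$ generate $\Eff_2(\Ab{g})$, which is then closed and simplicial. Taking $S=S_K$ and $S=S_D$ and using \eqref{eq:table} gives the last assertion.
\end{proof}

\begin{thebibliography}{AMRT10}

\bibitem[AB12]{AB12} V.~Alexeev and A.~Brunyate, \emph{Extending the Torelli map to toroidal compactifications of Siegel space}, Invent. Math. 188 (2012).

\bibitem[ACG11]{ACG11} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, II}, Springer, 2011.

\bibitem[AMRT10]{AMRT10} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[CC15]{CC15} D.~Chen and I.~Coskun, \emph{Extremal higher codimension cycles on moduli spaces of curves}, Proc. Lond. Math. Soc. 111 (2015).

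\bibitem[CH88]{CH88} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 21 (1988).

\bibitem[Cho26]{Cho26} D.~Choi, \emph{Extremal effective cycles and nef line bundles on $\Mb{g,n}$}, arXiv:2606.25576.

\bibitem[CLO16]{CLO16} I.~Coskun, J.~Lesieutre and J.~C.~Ottem, \emph{Effective cones of cycles on blowups of projective space}, Algebra Number Theory 10 (2016).

\bibitem[DHS15]{DHS15} M.~Dutour Sikiri\'c, K.~Hulek and A.~Sch\"urmann, \emph{Smoothness and singularities of the perfect form and the second Voronoi compactification of $\mathcal A_g$}, Algebr. Geom. 2 (2015).

\bibitem[Far10]{Far10} G.~Farkas, \emph{The birational type of the moduli space of even spin curves}, Adv. Math. 223 (2010).

\bibitem[GH12]{GH12} S.~Grushevsky and K.~Hulek, \emph{The class of the locus of intermediate Jacobians of cubic threefolds}, Invent. Math. 190 (2012).

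\bibitem[GH22]{GH22} S.~Grushevsky and K.~Hulek, \emph{On the cone of effective surfaces on $\overline{\mathcal A}_3$}, Mosc. Math. J. 22 (2022), 657--703; arXiv:2007.02995.

\bibitem[GHT18]{GHT18} S.~Grushevsky, K.~Hulek and O.~Tommasi, \emph{Stable cohomology of the perfect cone toroidal compactification of $\mathcal A_g$}, J. Reine Angew. Math. 741 (2018); arXiv:1307.4646.

\bibitem[GKM02]{GKM02} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. 15 (2002).

\bibitem[HS04]{HS04} K.~Hulek and G.~K.~Sankaran, \emph{The nef cone of toroidal compactifications of $\mathcal A_4$}, Proc. Lond. Math. Soc. 88 (2004).

\bibitem[HT10]{HT10} K.~Hulek and O.~Tommasi, \emph{Cohomology of the toroidal compactification of $\mathcal A_3$}, in Vector bundles and complex geometry, Contemp. Math. 522, 2010.

\bibitem[HT12]{HT12} K.~Hulek and O.~Tommasi, \emph{Cohomology of the second Voronoi compactification of $\mathcal A_4$}, Doc. Math. 17 (2012); arXiv:1103.6169.

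\bibitem[Hul00]{Hul00} K.~Hulek, \emph{Nef divisors on moduli spaces of abelian varieties}, in Complex analysis and algebraic geometry, de Gruyter, 2000.

\bibitem[Mum84]{Mum84} D.~Mumford, \emph{Tata lectures on theta, II}, Birkh\"auser, 1984.

\bibitem[SB06]{SB06} N.~I.~Shepherd-Barron, \emph{Perfect forms and the moduli space of abelian varieties}, Invent. Math. 163 (2006).

\bibitem[vdG98]{vdG98} G.~van der Geer, \emph{The Chow ring of the moduli space of abelian threefolds}, J. Algebraic Geom. 7 (1998).

\end{thebibliography}

\end{document}
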